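# Complete Reconstruction of a Condensate Wavefunction from Bose Fireworks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that ordinary images of the jets from a driven Bose condensate determine its whole wavefunction. For a connected condensate with any number of vortices, the density correlation between opposite jets fixes amplitude and phase, up to a global phase. For an arbitrary condensate, density correlations up to third order fix the square of the wavefunction, which is all the emission depends on. We also give an explicit, stable inversion that uses only the one-body coherence of the front of each jet. The results hold in Bogoliubov theory at high drive frequency, below and above the emission threshold, and need no phase reference or numerical calibration.

---

Modulating the interactions of a Bose-Einstein condensate (BEC) turns it into an amplifier of atom pairs. Above a threshold the pairs leave as narrow jets, known as Bose fireworks [1]. Their growth and correlations have been studied in detail [2–4].

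Fu *et al.* [5] found that the jets carry information about the condensate wavefunction $\psi_0$. They read the relative phase of a split BEC from the correlation between opposite jets (the $\pi$-peak). They read the winding number of a centered vortex from a spiral pitch calibrated by simulation. They also gave a general inversion, but it takes all normal and anomalous field correlators as input, with their phases, and it neglects the motion of the atoms during the drive. Whether density images determine a general $\psi_0$ remained open.

In this paper we show that they do. The corresponding statement for a freely expanding cloud is false. In two dimensions the density at all times need not determine the state [6], and vortex helicity calls for a modified, anisotropic expansion [7]. Learning the flow from in situ images leaves its overall sign open [8]. The closest work on pair sources relates atom correlations to the source shape at short times [9], or retrieves an optical pump numerically from spontaneous photon pairs [10]. Here stimulated emission is kept to all orders, and it is what makes the $\pi$-peak complete.

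We use the quadratic Hamiltonian of Ref. [5] in the rotating-wave approximation. Let the modulated interaction be $U_1\sin\omega t$, and set $k=\sqrt{m\omega/\hbar}$, $v=\hbar k/m$ and $\tau=vt$. The field of excited atoms starts in vacuum and obeys

$$
\partial_\tau\Psi=\frac{i}{2k}(\nabla^2+k^2)\Psi+\kappa\Psi^\dagger,\qquad \kappa(\mathbf r)=\frac{U_1\psi_0^2(\mathbf r)}{2\hbar v}. \tag{1}
$$

We assume that $\psi_0=|\psi_0|e^{i\theta}$ is continuous, and that $\kappa$ is $C^2$ and vanishes outside a disk of diameter $L$. The drive is on for $0\le\tau\le T$, with $T\ge2L$. We take $k\to\infty$ at fixed $\kappa$. This is the regime of Ref. [5], since $|\kappa|/k=U_1|\psi_0|^2/2\hbar\omega$, and their split BEC has $kL\approx95$. The gain $|\kappa|L$ is unrestricted.

Choose an axis, with coordinate $s$ along it and $b$ across it, so that the BEC lies in $0\le s\le L$. Each chord of fixed $b$ acts as an independent backward-wave amplifier [11] of Zakharov-Shabat form [12]:

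$$
(\partial_\tau+\partial_s)a=\kappa c^\dagger,\qquad(\partial_\tau-\partial_s)c=\kappa a^\dagger .
$$

Here $a$ and $c$ are the forward and backward envelopes. At $\tau=T$ the chord is described by

$$
N_b(x,x')=\langle a^\dagger(x'+T)\,a(x+T)\rangle,\qquad M_b(x,y)=\langle a(x+T)\,c(y-T)\rangle .
$$

Images are taken at $\tau=D=k/\mu$, with $\mu$ fixed. To an image point $(s,b)=(\pm D+X_i,Y_i)$ we attach the Fresnel kernel $E_i(x,b)=(\mu/2\pi i)\,e^{i\mu[(X_i-x)^2+(Y_i-b)^2]/2}$. Up to $O(1/k)$, the normally ordered density cumulants on the forward side are (Supplement Sec. 1)

$$
c_1=\Gamma_{11},\qquad c_2=|\Gamma_{12}|^2,\qquad c_3=2\,\mathrm{Re}\,\Gamma_{12}\Gamma_{23}\Gamma_{31}, \tag{2}
$$

where $\Gamma_{12}=\int E_1(x,b)N_b(x,x')E_2^*(x',b)\,dx\,dx'db$. For points on opposite sides, the connected correlation is the spatially resolved $\pi$-peak

$$
\Pi=\Big|\int E_1(x,b)M_b(x,y)E_2(y,b)\,dx\,dy\,db\Big|^2 . \tag{3}
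$$

**Theorem 1.** *Let the data below be known for $\mu$ in an open interval and image points in open patches.*

*(a) If $\{\psi_0\neq0\}$ is connected, the $\pi$-peaks along three pairwise non-parallel axes determine $\psi_0$ up to a global phase.*

*(b) For any $\psi_0$, the cumulants $c_1,c_2,c_3$ along all axes determine $\psi_0^2$ up to a global phase.*

No density measurement can give more, because Eq. (1) contains only $\psi_0^2$ and a constant phase can be absorbed into $\Psi$. Nor can the mean density replace the correlation in (a). The mean image of an axisymmetric vortex is rotationally symmetric, so it equals that of the mirror-image vortex.

The mechanism behind (a) is as follows. Switching on the drive gives $M$ a sharp edge, which serves as a holographic reference, as edges do in optics [13]. The $\pi$-peak thereby yields the complex quantity $Z(u,h)=\kappa^*(u)M(u-h,u+h)$ on each chord. At any gain, as $h\to0^+$,

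$$
Z\to\tfrac12|\kappa(u)|^2,\qquad \mathrm{Im}\,Z=\tfrac12h^2|\kappa(u)|^2\Delta(u)+O(h^3), \tag{4}
$$

and the coefficient $\Delta$ satisfies

$$
\Delta'(u)=\partial_s^2\theta(u)\int\mathrm{sgn}(s-u)\,|\kappa(s)|^2ds . \tag{5}
$$

Three axes thus give the Hessian of the phase (Sec. 3).

Part (b) uses triple correlations [14] to recover $N_b$ (Sec. 4). It then rests on the following inversion, which applies equally if $N_b$ is measured directly by interference.

**Theorem 2.** *On each chord, $N$ on $[-L,L]^2$ determines $\rho(u,y)=\kappa(u)\kappa^*(y)$ for $0\le u\le y\le L$ through*

$$
Q(z,y)+\int_y^LN(z,z')Q(z',y)\,dz'=N(z,y)\qquad(z\ge y), \tag{6}
$$

$$
K(x,y)=N(x,y)-\int_y^LN(x,z)Q(z,y)\,dz\qquad(x\le y), \tag{7}
$$

$$
\rho(u,y)+2\int_u^yK(2u-z,z)\rho(z,y)\,dz=-2(\partial_x+\partial_y)K(x,y)\big|_{x=2u-y}. \tag{8}
$$

*The linear equations (6) and (8) are uniquely solvable at any gain. From data with a small uniform error $\epsilon$, $\rho$ can be recovered with error $O(\sqrt\epsilon)$. The data cover the leading length $2L$ of the jet, and no shorter front suffices in general.*

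Equations (6) and (7) are a Krein factorization, a standard tool in inverse problems [15]. They apply here because the bosonic commutator makes $1+N$ the product of a causal operator and its adjoint (Sec. 2). No anomalous correlator is needed.

The two cases of Ref. [5] illustrate the result. For a split BEC, take a chord that crosses the gap, with $u$ and $y$ on opposite sides. Then $\arg\rho(u,y)=2[\theta(u)-\theta(y)]$. This gives the doubled relative phase found in Ref. [5], now for any shape and number of fragments and from one side of the emission alone.

For a rotating BEC, the density and current along the chord follow from $K$ at the diagonal:

$$
|\kappa(x)|^2=-2\frac{d}{dx}K(x,x),\qquad |\kappa|^2\partial_s\theta=2\frac{d}{dx}\Big[\mathrm{Im}\,\partial_yK(x,y)\big|_{y=x}\Big]. \tag{9}
$$

These relations have no gain-dependent correction. Two axes give $\nabla\theta$, and hence the position and signed winding number of every vortex, with no fitted spiral coefficient.

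Theorem 1 persists at finite frequency. Within any compact family of condensates, finitely many sufficiently precise cumulants at large finite $k$ fix $\psi_0^2$ to any prescribed accuracy (Sec. 5). We do not bound the precision required, because the step from images to $Z$ or $N$ uses analytic continuation. The model also assumes a reproducible, static, undepleted condensate and a sharply switched drive, and it neglects the effect of the trap on the jets.

In conclusion, density correlations of Bose fireworks form a complete measurement of $\psi_0^2$. For connected condensates two-point correlations suffice, and no lower order does. Whether they suffice for every fragmented condensate remains open.

**References**

[1] L. W. Clark, A. Gaj, L. Feng, and C. Chin, Nature **551**, 356 (2017).
[2] H. Fu *et al.*, arXiv:1807.08781.
[3] Z. Wu and H. Zhai, arXiv:1804.08251.
[4] K. Kwon and J.-y. Choi, arXiv:2601.05576.
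[5] H. Fu, Z. Zhang, K.-X. Yao, L. Feng, J. Yoo, L. W. Clark, K. Levin, and C. Chin, arXiv:2002.04139.
[6] B. Pineau, J. P. G. Ramos, and M. A. Taylor, arXiv:2609.30511.
[7] R. Ziv *et al.*, arXiv:2211.11668.
[8] J. Lee and A. J. Millis, arXiv:2604.09528.
[9] M. Ögren and K. V. Kheruntsyan, arXiv:0806.1627.
[10] N. Dehghan, A. D'Errico, F. Di Colandrea, and E. Karimi, arXiv:2403.06905.
[11] S. E. Harris, Appl. Phys. Lett. **9**, 114 (1966).
[12] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972). For optical amplifiers, see arXiv:physics/0204059.
[13] M. Guizar-Sicairos and J. R. Fienup, Opt. Express **15**, 17592 (2007).
[14] H. Gamo, J. Appl. Phys. **34**, 875 (1963); P. Heinzel and R. Sondenheimer, arXiv:2510.09083.
[15] I. Gohberg and M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space* (AMS, 1970); M. Belishev and T. Khabibullin, arXiv:2006.14333.
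[16] M. G. Raymer, M. Beck, and D. F. McAlister, Phys. Rev. Lett. **72**, 1137 (1994).

---

# Supplement: Complete Reconstruction of a Condensate Wavefunction from Bose Fireworks

We first derive the observables from Eq. (1). We then prove Theorem 2, the two parts of Theorem 1, and the finite-frequency statement. The chord label $b$ is omitted where possible.

## 1. Reduction to chords

*Backward propagation.* Let $\Lambda=(\nabla^2+k^2)/2k$. The operator $\int(f\Psi+g\Psi^\dagger)\,d^2r$ is independent of $\tau$ if

$$
\partial_\tau f=-i\Lambda f-\kappa^*g,\qquad\partial_\tau g=i\Lambda g-\kappa f .
$$

It equals the field $\Psi_i$ at the image point $\mathbf r_i$ if, at $\tau=T$, we take $g=0$ and $f=f^0$. Here $f^0$ is the free propagator

$$
f^0=\frac{k}{2\pi i(D-\tau)}\exp\Big[\frac{ik|\mathbf r_i-\mathbf r|^2}{2(D-\tau)}+\frac{ik(D-\tau)}2\Big].
$$

Evaluating in the initial vacuum gives

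$$
\langle\Psi_2^\dagger\Psi_1\rangle=\int g_1g_2^*\Big|_{\tau=0},\qquad
\langle\Psi_1\Psi_2\rangle=\int f_1g_2\Big|_{\tau=0}=\int_0^T\!d\tau\!\int(\kappa f_1f_2+\kappa^*g_1g_2). \tag{S1}
$$

The last form follows by differentiating $\int f_1g_2$. It holds for smeared detectors, and by continuity for point detectors.

For a forward point, expanding the square gives

$$
f^0=e^{ik(D+X-s)}\,[E(s-\tau,b)+O(1/k)]
$$

uniformly on the disk. Write $(f,g)=e^{ik(D+X-s)}(F,G)$, and let $F^0$ be the bracket above. Then, exactly,

$$
F_\tau=F^0_\tau+\int_\tau^TV_{t-\tau}\,\kappa^*G_t\,dt,\qquad G_\tau=\int_\tau^TV_{\tau-t}\,\kappa F_t\,dt, \tag{S2}
$$

with the unitary operator $V_t=\exp(t\partial_s+it\nabla^2/2k)$.

*The limit.* Replace $F^0$ by $E(s-\tau,b)$ and $V_t$ by the translation $e^{t\partial_s}$. For this limiting solution, $\kappa F$ and $\kappa^*G$ are bounded in the Sobolev space $H^2$, because translations and multiplication by $\kappa$ are bounded there. Also

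$$
\|(V_t-e^{t\partial_s})\varphi\|_2\le|t|\,\|\nabla^2\varphi\|_2/2k .
$$

Gronwall's inequality now bounds by $O(1/k)$ the $L^2$ error of $G$, and that of $F$ on the disk. Backward points are treated by the reflection $s\to-s$.

In Eq. (S1), the same-side anomalous correlator and the opposite-side normal correlator contain a factor $e^{\pm2iks}$. Inserting the limiting envelopes and integrating by parts shows that both are $O(1/k)$.

*Kernels.* On each chord the limiting solution is

$$
F_\tau(s)=E(s-\tau)+\int E(x)K_{T-\tau}(x+\tau,s)\,dx,\qquad G_\tau(s)=\int E(x)B_{T-\tau}(x+\tau,s)\,dx .
$$

With $h=(y-x)/2$, the kernels vanish outside the strip $0\le h\le T$. Inside it, Eq. (S2) becomes

$$
\begin{aligned}
K_T(x,y)&=\int_0^{T-h}\kappa^*(y+t)B_{T-t}(x+t,y+t)\,dt,\\
B_T(x,y)&=\tfrac12\kappa(x+h)+\int_0^h\kappa(y-t)K_{T-t}(x+t,y-t)\,dt .
\end{aligned} \tag{S3}
$$

The $n$th term of the iteration and its first two derivatives are $O(C^n/n!)$, so the kernels are $C^2$ on the closed strip. They vanish unless $-T\le x\le L$. Dropping the subscript $T$, the edge values are

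$$
B(x,x)=\tfrac12\kappa(x),\qquad B(x,x+2T)=\tfrac12\kappa(x+T). \tag{S4}
$$

Let $K^-(y,z)$ and $B^-(y,z)$, supported in $z\le y$, be the reflected kernels. The identity between the two forms of $\langle\Psi_1\Psi_2\rangle$ also holds for the limiting envelopes of opposite points. Equation (S1) therefore gives

$$
N=BB^\dagger,\qquad M(x,y)=B^-(y,x)+\int_x^yK(x,z)B^-(y,z)\,dz. \tag{S5}
$$

Wick's theorem yields Eqs. (2) and (3), in which the carrier phases cancel. Since $N$ and $M$ have compact support, these observables are real-analytic in $\mu,X_i,Y_i$. Data on an open set thus determine them everywhere.

## 2. Inversion of the one-body coherence

If $x+T\ge L$, the ray labelled $x$ has left the condensate, so lengthening the drive does not change its kernels. This covers all $x\ge-L$. For these $x$ and $y\ge x$, Eq. (S3) reads

$$
K(x,y)=\int_0^\infty\kappa^*(y+t)B(x+t,y+t)\,dt, \tag{S6}
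$$

$$
B(x,y)=\tfrac12\kappa(u)+\int_u^y\kappa(z)K(2u-z,z)\,dz,\qquad u=\tfrac{x+y}2 . \tag{S7}
$$

In particular, $K(x,y)=0$ unless $x\le y\le L$.

*Factorization.* The limiting evolution conserves $\int(|F|^2-|G|^2)\,ds$ for every square-integrable envelope $E$. Hence

$$
1+N=(1+K)(1+K^\dagger)\quad\text{on }L^2[-L,L].
$$

Since $K$ is a Volterra operator, $(1+K^\dagger)^{-1}=1-Q$ with $Q(z,y)$ supported in $z\ge y$. The two triangular parts of $(1+N)(1-Q)=1+K$ are Eqs. (6) and (7). Because $N\ge0$, the operator in Eq. (6) has an inverse of norm at most one.

Equation (S6) gives

$$
-(\partial_x+\partial_y)K(x,y)=\kappa^*(y)B(x,y).
$$

Multiplying Eq. (S7) by $2\kappa^*(y)$ then gives Eq. (8). For fixed $y$ this is a Volterra equation with bounded kernel, so its solution is unique.

*Local formulas.* Put $j=\frac12\mathrm{Im}(\kappa^*\partial_s\kappa)=|\kappa|^2\partial_s\theta$. At $y=x$, Eq. (S7) gives $\kappa^*B=\frac12|\kappa|^2$ and

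$$
\partial_y(\kappa^*B)=\tfrac12\kappa\,\partial_s\kappa^*+\tfrac14\kappa^*\partial_s\kappa+\tfrac12|\kappa|^2K(x,x).
$$

Inserting these in Eq. (S6), we find

$$
K(x,x)=\tfrac12\int_x^L|\kappa|^2ds,\qquad\mathrm{Im}\,\partial_yK\big|_{y=x}=-\tfrac12\int_x^Lj\,ds, \tag{S8}
$$

which proves Eq. (9).

*Stability.* Let $N$ have uniform error $\epsilon\le1/(2L)$. The inverse in Eq. (6) then has norm at most two. So $Q(\cdot,y)$ has $L^2$ error $O(\epsilon)$, and $K$ has uniform error $O(\epsilon)$.

Replace the derivative in Eq. (8) by a forward difference of step $\ell$. As $\kappa^*B$ is Lipschitz, the error is $O(\ell+\epsilon/\ell)$. Taking $\ell\propto\sqrt\epsilon$ and applying Gronwall's inequality gives $O(\sqrt\epsilon)$. The constant depends only on $L$ and $\|\kappa\|_{C^2}$.

*Minimal length.* Let $\kappa$ consist of two lumps, in $[0,\ell]$ and $[L-\ell,L]$, and multiply the first by $e^{i\alpha}$. If $x>-L+3\ell$ and $y\ge L-\ell$, then $u>\ell$, so Eq. (S7) involves only the second lump. If $y<L-\ell$, it involves only the first.

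For such $x$, Eqs. (S6) and (S7) are therefore solved by the same $K$, with $B(x,y)$ multiplied by $e^{i\alpha}$ for $y<L-\ell$. A front of length $2L-3\ell$ does not see $\alpha$, and $\ell$ is arbitrarily small. This completes the proof of Theorem 2.

## 3. Reconstruction from the $\pi$-peak

*The edge as a reference.* Regard $M$ as a function of $\mathbf w=(u,h,b)$, where $x=u-h$ and $y=u+h$. By Eqs. (S4) and (S5),

$$
M=\tfrac12\kappa(u,b)\,\mathbf 1_{0\le h\le T}+M_{\rm reg},
$$

where $M_{\rm reg}$ is Lipschitz, has compact support, and vanishes for $h\le0$. Up to a known factor,

$$
\Pi=\Big|\int M(\mathbf w)\,e^{i\mu|\mathbf w-\bar{\mathbf w}|^2}d^3w\Big|^2,\qquad\bar{\mathbf w}=\tfrac12(X_1+X_2,\,X_2-X_1,\,Y_1+Y_2).
$$

A Fourier transform in $\bar{\mathbf w}$ gives

$$
A(\mathbf d,\mu)=\int M(\mathbf w+\mathbf d)M^*(\mathbf w)\,e^{2i\mu\,\mathbf d\cdot\mathbf w}d^3w .
$$

This is entire in $\mu$, so it is known for all $\mu$.

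Take $\mathbf d=(\alpha/2\mu,\,\delta,\,\beta/2\mu)$ with $0<\delta<T$, and let $\mu\to\infty$. The integrand jumps only at $h=0$, $T-\delta$ and $T$. Integration by parts in $h$ gives

$$
-2i\mu\delta A=\tfrac12\int Z(u,\delta,b)\,e^{i(\alpha u+\beta b)}du\,db+C_1e^{2i\mu\delta(T-\delta)}+C_2e^{2i\mu\delta T}+o(1),
$$

with $C_1,C_2$ independent of $\mu$. The remainder vanishes by the Riemann-Lebesgue lemma and the $L^1$ continuity of translations. Averaging over large $\mu$ isolates the first term, so the $\pi$-peak determines $Z$. The limit $\delta\to0^+$ gives $|\kappa|^2/2$.

*Expansion of $Z$.* Under $\kappa\to\kappa e^{iqs}$, Eq. (S3) gives $K\to Ke^{iq(x-y)/2}$ and $B\to Be^{iq(x+y)/2}$, and likewise for the reflected kernels. Thus $M\to Me^{iqu}$, and $Z$ is unchanged. At a point with $\kappa(u)\ne0$ we may therefore first assume $\partial_s\theta(u)=0$, so that $\mathrm{Im}[\kappa^*(u)\kappa(u+t)]=O(t^2)$.

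Let $J_+=\int_u^Lj\,ds$ and $J_-=\int_0^uj\,ds$. For arguments within $h$ of $u$, Eq. (S8) and its reflection give

$$
\mathrm{Im}\,K(z',z)=-\tfrac12(z-z')J_++O(h^2),\qquad\mathrm{Im}\,K^-(z',z)=\tfrac12(z'-z)J_-+O(h^2).
$$

The reflection of Eq. (S7) is

$$
B^-(y,x)=\tfrac12\kappa(u)+\int_x^u\kappa(z)K^-(2u-z,z)\,dz .
$$

Up to $O(h^3)$, the first term of $M$ in Eq. (S5) therefore contributes to $\mathrm{Im}\,Z$ the amount

$$
|\kappa(u)|^2J_-\int_{u-h}^u(u-z)\,dz=\tfrac12h^2|\kappa(u)|^2J_- .
$$

In the second term, $\kappa^*(u)B^-(y,z)$ has real part $\frac12|\kappa(u)|^2+O(h)$ and imaginary part $O(h^2)$. That term contributes

$$
-\tfrac14|\kappa(u)|^2J_+\int_x^y(z-x)\,dz=-\tfrac12h^2|\kappa(u)|^2J_+ .
$$

Restoring $\partial_s\theta(u)$, we obtain Eq. (4) with

$$
\Delta(u)=\int\mathrm{sgn}(u-s)\big[\,j(s)-|\kappa(s)|^2\,\partial_s\theta(u)\big]ds .
$$

The bracket vanishes at $s=u$, so differentiation gives Eq. (5).

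*Uniqueness.* The integral in Eq. (5) is non-increasing in $u$, and strictly decreasing where $\kappa\neq0$. It thus vanishes at no more than one such point per chord. By continuity, $\partial_s^2\theta$ is determined wherever $\kappa\ne0$, and three axes determine the Hessian of $\theta$.

On a connected set, any $\tilde\kappa$ with the same data must then equal $\kappa e^{i(\gamma+q_ss+q_bb)}$ with constant $\gamma,q_s,q_b$. Its pair amplitude is $Me^{i(\gamma+q_su+q_bb)}$. But $A(\mathbf d,0)$ fixes the modulus of the Fourier transform of $M$. A nonzero square-integrable function is not invariant under a nonzero shift, so $q_s=q_b=0$.

Finally, $\tilde\psi_0/\psi_0$ is continuous with constant square on a connected set, so it is constant. This proves Theorem 1(a).

## 4. Reconstruction of arbitrary condensates

Put $q=\mu X$ and $p=\mu Y$. After removing known prefactors, and phases that cancel in Eq. (2),

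$$
\Gamma(q,p;q',p')=\int N_b(x,x')\,e^{i[\mu(x^2-x'^2)/2-qx+q'x'-(p-p')b]}\,dx\,dx'db .
$$

Let $\tilde\kappa$ have the same $c_1,c_2,c_3$ as $\kappa$.

*Mean density.* This step is phase-space tomography [16]. Let $\bar N=\int N_b\,db$. The Fourier transform of $c_1$ in $q$ is

$$
\int\bar N(z+\xi/2,\,z-\xi/2)\,e^{i\mu\xi z}dz .
$$

Varying $\mu$ determines the continuous kernel $\bar N$. Hence $\tilde\Gamma=\Gamma$ whenever $p=p'$. By Eqs. (S4) and (S5), $\bar N=0$ only if $\kappa=0$, so we may assume $\kappa\not\equiv0$.

*Triple products.* Let $P=\Gamma_{12}\Gamma_{23}\Gamma_{31}$. The data fix $|P|$ and $\mathrm{Re}\,P$, so $(\tilde P-P)(\tilde P-P^*)=0$. Both factors are real-analytic in $(\mu,q_i,p_i)$, so one of them vanishes identically.

Suppose $\tilde P\equiv P^*$. Then $P$ is real for all $\mu$ and $q_i$ when $p_1=p_2=p_3$. We show that this is impossible. For equal $p$,

$$
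\Gamma=\int W_qW_{q'}^*\,dy\,db,\qquad W_q(y,b)=\int B(x,y)\,e^{i(\mu x^2/2-qx)}dx .
$$

Set $q=\mu x_0+\nu$ with $x_0>L$, and let $\mu\to\infty$. The phase has no stationary point on the support. Integration by parts leaves the two edge terms (S4), of order $1/\mu$, and a remainder $o(1/\mu)$. The cross terms between the edges oscillate as $e^{\pm2i\mu Ty}$ and vanish on integration over $y$. Thus $\mu^2\Gamma\to\hat w(\nu-\nu')$, where $\hat w$ is the Fourier transform of

$$
w(x)=\frac{\sigma(x)+\sigma(x+T)}{4(x_0-x)^2},\qquad\sigma(s)=\int|\kappa(s,b)|^2db .
$$

If $P$ is real, so is $\hat w(\nu)\hat w(\nu')\hat w(-\nu-\nu')$. Near zero this product is positive, so $\arg\hat w$ is additive there, and hence linear. By analyticity $w$ is symmetric about some point, which must be the midpoint of its support.

Since $T>L$, that point lies in the gap between the two humps of $w$. The hump nearer to $x_0$ has strictly greater weight, which contradicts the symmetry. Therefore $\tilde P\equiv P$.

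*Remaining phases.* Fix $\mu$, and choose $q_0$ where $c_1>0$. For $q_i$ near $q_0$ and small $p_i$, the ratio $R_{12}=\tilde\Gamma_{12}/\Gamma_{12}$ has modulus one and obeys $R_{12}R_{23}=R_{13}$. It equals one when $p_1=p_2$, so it is independent of $q_1$ and $q_2$.

The ratio is thus a continuous multiplicative function of $p_1-p_2$, namely $e^{-ib_0(p_1-p_2)}$ for some real $b_0$. Analyticity and Fourier inversion give $\tilde N_b=N_{b-b_0}$.

By Theorem 2, $|\tilde\kappa|^2$ is $|\kappa|^2$ displaced by $b_0$ perpendicular to the axis. This holds for every axis, so comparing centroids forces $b_0=0$. Any two points lie on a common chord, and Theorem 2 then gives

$$
\tilde\kappa(\mathbf r)\tilde\kappa^*(\mathbf r')=\kappa(\mathbf r)\kappa^*(\mathbf r')\quad\text{for all }\mathbf r,\mathbf r'.
$$

This proves Theorem 1(b).

## 5. Finite frequency and finite data

Let $\mathcal C$ be a family of couplings supported in the disk and compact in $C^2$, and fix $\delta>0$. The pairs in $\mathcal C$ with

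$$
\min_\gamma\,\sup|\tilde\kappa-e^{i\gamma}\kappa|\ge\delta
$$

form a compact set. By Theorem 1(b), each such pair differs in some limiting cumulant, for some axis, some $\mu$ and some image points. The cumulants are continuous in $\kappa$. Hence finitely many of them separate all these pairs by a common margin $2\epsilon>0$.

The $O(1/k)$ error of Sec. 1 is uniform on $\mathcal C$, so it is below $\epsilon/2$ for all $k$ above some $k_0$. For $k>k_0$, suppose the exact cumulants of Eq. (1) for two members of $\mathcal C$ differ by less than $\epsilon$ at these settings. Then the two couplings agree to within $\delta$, up to a global phase.
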